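# Double covers and the monoid of irreducible homology cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goda and Sakasai used sutured Floer homology to prove that the monoid of irreducible homology cylinders over a surface of genus $g\ge1$ with one boundary component is not finitely generated, and that the abelianization of its universal group has infinite rank. We give a short proof using the ordinary homology of double covers.

## 1. Introduction

Manifolds are smooth, with corners rounded when needed. Coefficients are integers unless stated otherwise. Let $I=[0,1]$, and let $\Sigma$ be a compact connected oriented surface of genus $g\ge1$ with one boundary component.

A *homology cylinder* over $\Sigma$ is a compact oriented 3-manifold $M$ with embeddings $i_\pm\colon\Sigma\to\partial M$, called markings, such that:

- $i_+$ preserves orientation and $i_-$ reverses it;
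- $i_+=i_-$ on $\partial\Sigma$, and the surfaces $\partial_\pm M=i_\pm(\Sigma)$ cover $\partial M$ and meet only in their common boundary;
- $H_*(M,\partial_+M)=H_*(M,\partial_-M)=0$.

Up to diffeomorphisms preserving orientation and markings, homology cylinders form a monoid $\mathcal C_{g,1}$. The product $MN$ is obtained by gluing $\partial_-M$ to $\partial_+N$ using the markings. The identity is $\Sigma\times I$, with its top and bottom stretched halfway along $\partial\Sigma\times I$.

A 3-manifold is *irreducible* if every embedded 2-sphere in it bounds a ball. The irreducible homology cylinders form a submonoid $\mathcal C^{\mathrm{irr}}_{g,1}$; the appendix proves this for completeness. We write $\mathcal U(S)$ for the universal group of a monoid $S$.

**Theorem** (Goda–Sakasai [GS, Theorem 2.6]). *For every $g\ge1$, the monoid $\mathcal C^{\mathrm{irr}}_{g,1}$ is not finitely generated. In fact, the abelianization of $\mathcal U(\mathcal C^{\mathrm{irr}}_{g,1})$ has infinite rank.*

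### Previous work

The proof in [GS] uses the rank of sutured Floer homology. It needs a Thurston norm argument for tautness, the nonvanishing and product theorems of Juhász and Ni, and the Ozsváth–Szabó computation for pretzel knots. It then uses the infinitude of primes congruent to $1$ modulo $4$.

The simplest earlier route that I know uses Reidemeister torsion. Put $H=H_1(\Sigma)$. Sakasai [S1] studied the torsion $\tau(M)$ over the fraction field of $\mathbb Z[H]$. He obtained abelian quotients of infinite rank for the submonoid of $\mathcal C^{\mathrm{irr}}_{g,1}$ acting trivially on $H$. On the whole monoid, $\tau$ is only a crossed homomorphism. Cha, Friedl and Kim [CFK, §3] made it a homomorphism by dividing its target by the action of $\mathrm{Sp}(2g,\mathbb Z)$, and deduced that the homology cobordism group of homology cylinders maps onto $(\mathbb Z/2)^\infty$.

Their method also yields the theorem. One proves acyclicity over the fraction field and the product formula for torsion. One then counts irreducible factors in $\mathbb Z[H]$ up to the symplectic action (see [S2, §5]) and realizes infinitely many inequivalent factors by irreducible cylinders. Kitayama [K] extended the method to noncommutative torsion and smaller submonoids.

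### What is new

The contribution of this note is the proof. It uses a single positive integer,

$$
D(M)=\prod_{\widetilde M\to M}\bigl|H_1(\widetilde M,\partial_+\widetilde M)\bigr|. \tag{1}
$$

The product runs over the $2^{2g}$ double covers of $M$, one for each class in $H^1(M;\mathbb Z/2)$, including the trivial cover. Here $\partial_+\widetilde M$ is the preimage of $\partial_+M$. A tilde on any subspace likewise denotes its preimage.

We show that $D$ is multiplicative and that, for every odd $n\ge3$, it takes the value $n^{2^{2g-1}}$ on an irreducible cylinder. Finiteness is a parity check, and multiplicativity is one exact sequence. Independence of the values follows from unique factorization of integers. The proof needs no Floer homology, Reidemeister torsion, group rings, polynomial factorization or symplectic action.

Besides elementary algebraic topology and handle decompositions, we use two classical facts.

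- **Alexander's theorem** [A]. Every smoothly embedded 2-sphere in $S^3$ bounds a ball on each side.
- **The torus knot group** (see [R, Chapter 3]). The group of the $(2,2m+1)$ torus knot is $\langle x,y\mid (xy)^mx=y(xy)^m\rangle$, where $x$ and $y$ are meridians.

The ingredients have antecedents. Lemma 1 adapts the classical argument that the determinant of a knot is odd. The examples are a one-strand version of Levine's string link construction [L], and essentially the same examples appear in [CFK, §4] and [K, §4]. The factors in (1) are the absolute values of $\tau(M)$ at the characters $H\to\{\pm1\}$. This suggested the definition, but the proof does not use it.

## 2. The homomorphism

**Lemma 1.** *For every double cover $\widetilde M$ of a homology cylinder $M$, the group $H_i(\widetilde M,\partial_+\widetilde M)$ is finite of odd order for $i=1$, and zero for $i\ne1$.*

*Proof.* Since $M$ is connected and both $\partial_\pm M$ are nonempty, $M$ is obtained from a collar of $\partial_+M$ by attaching only 1-handles and 2-handles. So the relative chain complexes of $M$ and $\widetilde M$ are concentrated in degrees 1 and 2.

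Choose one lift of each handle. Use these lifts, followed by their images under the deck involution, as bases upstairs. The boundary map commutes with the involution, so its matrix has the form
$$
\begin{pmatrix}P&Q\\Q&P\end{pmatrix}.
$$
The boundary matrix downstairs is $P+Q$. Since $H_*(M,\partial_+M)=0$, it is square with determinant $\pm1$. Because $P-Q\equiv P+Q \pmod 2$, the number
$$
\det\begin{pmatrix}P&Q\\Q&P\end{pmatrix}=\det(P+Q)\det(P-Q)
$$
is odd. The boundary map upstairs is therefore injective, with cokernel of odd order. ∎

Thus (1) defines a positive integer, and clearly $D(\Sigma\times I)=1$.

**Lemma 2.** *$D(MN)=D(M)D(N)$ for all $M,N\in\mathcal C_{g,1}$.*

*Proof.* Let $\widetilde W$ be a double cover of $W=MN$. By excision, $H_*(\widetilde W,\widetilde M)\cong H_*(\widetilde N,\partial_+\widetilde N)$. By Lemma 1, the exact sequence of the triple $(\widetilde W,\widetilde M,\partial_+\widetilde M)$ reduces to
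$$
0\to H_1(\widetilde M,\partial_+\widetilde M)\to H_1(\widetilde W,\partial_+\widetilde W)\to H_1(\widetilde N,\partial_+\widetilde N)\to0 .
$$
The order of the middle group is the product of the other two orders.

Excision also gives $H_*(W,M)=H_*(W,N)=0$. So restriction maps $H^1(W;\mathbb Z/2)$ bijectively to each of $H^1(M;\mathbb Z/2)$ and $H^1(N;\mathbb Z/2)$. Taking the product over all double covers of $W$ proves the lemma. ∎

## 3. The examples

**Lemma 3.** *For every odd $n\ge3$ there is an irreducible homology cylinder $M_n$ with $D(M_n)=n^{2^{2g-1}}$.*

*Proof.* Write $\Sigma=A\cup B$, where $A$ is an annulus and $B$ consists of $2g-1$ disjoint bands attached to $\partial A$. Then $\Sigma\times I$ is the solid torus $A\times I$ with the 1-handles $B\times I$ attached. For $t=0,1$, put $A_t=A\times\{t\}$ and $\Sigma_t=\Sigma\times\{t\}$.

Let $E\subset S^3$ be the exterior of the $(2,n)$ torus knot. Identify the oriented tori $\partial(A\times I)$ and $\partial E$ so that the cores of $A_0$ and $A_1$ are meridians of the knot. Replace $A\times I$ by $E$:
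$$
M_n=E\cup_{(A\cap B)\times I}(B\times I).
$$
This oriented manifold has the same boundary as $\Sigma\times I$, and we give it the same markings.

*It is a homology cylinder.* For $t=0,1$, the handles $B\times I$ deformation retract onto the union of $B\times\{t\}$ and their attaching discs. So $M_n$ deformation retracts onto $E\cup\Sigma_t$, and $E\cap\Sigma_t=A_t$. The retraction lifts to any double cover. Excision gives
$$
H_*(M_n,\Sigma_t)\cong H_*(E,A_t),\qquad
H_*(\widetilde M_n,\widetilde\Sigma_t)\cong H_*(\widetilde E,\widetilde A_t). \tag{2}
$$
The inclusion of a meridian into a knot exterior is a homology isomorphism. Hence $H_*(E,A_t)=0$, as required.

*It is irreducible.* The 1-handles can be realized as disjoint tubes in the solid torus $S^3\setminus\operatorname{int}E$, so $M_n$ embeds in $S^3$. By Alexander's theorem, a sphere in the interior of $M_n$ divides $S^3$ into two balls. Since $\partial M_n$ is connected, one of these balls misses it. That ball meets $M_n$, so it lies in $M_n$.

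*The value of $D$.* Let $x$ be the core of $A_1$, and consider the double cover given by $\chi\in H^1(M_n;\mathbb Z/2)$. By (2), its factor in $D(M_n)$ is $|H_1(\widetilde E,\widetilde A_1)|$.

If $\chi(x)=0$, the cover is trivial over $E$, and the factor is $1$.

If $\chi(x)=1$, the factor is the determinant of the knot, which we compute directly. Write $n=2m+1$ and substitute $u=xy$ in the presentation of the knot group:
$$
\pi_1E=\langle x,u\mid xu^mx=u^{m+1}\rangle,\qquad \chi(u)=0 .
$$
The group $H_1(\widetilde E,\widetilde A_1)$ is the abelianization of $\ker(\chi|_{\pi_1E})$ modulo the class of $x^2$. So we may compute it in the double cover of the presentation 2-complex, relative to the preimage of the loop $x$. The two lifts $u_0,u_1$ of $u$ are the generators. The two lifts of the 2-cell give the relations
$$
mu_1=(m+1)u_0,\qquad mu_0=(m+1)u_1 .
$$
The group therefore has order $(m+1)^2-m^2=n$.

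Finally, $x$ belongs to a basis of $H_1(M_n)\cong H_1(\Sigma)\cong\mathbb Z^{2g}$. So exactly $2^{2g-1}$ of the classes $\chi$ satisfy $\chi(x)=1$. ∎

## 4. Proof of the theorem

By Lemma 2, $D$ induces a homomorphism from the abelianization of $\mathcal U(\mathcal C^{\mathrm{irr}}_{g,1})$ to the multiplicative group $\mathbb Q_{>0}$. By Lemma 3, its image contains $p^{2^{2g-1}}$ for every odd prime $p$. These numbers are multiplicatively independent, so the abelianization has infinite rank.

A finite generating set of the monoid would generate this abelian group. Hence the monoid is not finitely generated. ∎

**Remark.** The same proof applies to every submonoid of $\mathcal C_{g,1}$ that contains $M_p$ for infinitely many primes $p$, including $\mathcal C_{g,1}$ itself. The image of the abelianization is free abelian, being a subgroup of $\mathbb Q_{>0}$. So in each case the abelianization has a direct summand that is free abelian of infinite rank.

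## Appendix. Irreducible cylinders form a submonoid

The statement of the theorem presupposes this known fact. Here is a direct proof. The identity $\Sigma\times I$ is a handlebody, so it is irreducible.

First, each surface $F=\partial_\pm M$ of a homology cylinder is incompressible. Let $\Delta\subset M$ be a properly embedded disc with boundary in the interior of $F$. The curve $\partial\Delta$ is null-homologous in $M$, hence in $F$, so it bounds a subsurface $T\subset F$. The map $H_1(T)\to H_1(F)\cong H_1(M)$ is split injective, so $H^1(M)\to H^1(T\cup\Delta)$ is onto. Since $H^2(M)=0$, all cup products of degree-one classes on the closed orientable surface $T\cup\Delta$ vanish. This surface is therefore a sphere, and $T$ is a disc.

Now let $M$ and $N$ be irreducible, and let $S\subset MN$ be a sphere transverse to the gluing surface $F$. If $S$ meets $F$, take a disc $\Delta\subset S$ bounded by a circle of $S\cap F$ that is innermost in $S$. Its boundary bounds a disc $T\subset F$, and $\Delta\cup T$ bounds a ball in $M$ or in $N$. Push this ball across $F$, together with any parts of $S$ inside it. This isotopy of $S$ reduces the number of circles in $S\cap F$. After finitely many steps $S$ lies in $M$ or in $N$, where it bounds a ball. So $MN$ is irreducible. ∎
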